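\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{Th}{Theorem}[section]
\newtheorem{Prop}[Th]{Proposition}
\newtheorem{Lem}[Th]{Lemma}
\newtheorem{Def}[Th]{Definition}
\newtheorem{Rem}[Th]{Remark}
\newtheorem{Ex}[Th]{Example}

\newcommand{\R}{\mathbf{R}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\Hess}{\operatorname{Hess}}
\newcommand{\ip}[2]{\langle #1, #2\rangle}
\newcommand{\Proof}{\noindent{\it Proof\,}:\ }
\newcommand{\QED}{\hfill $\Box$\par\medskip}

\title{Normal curvatures of flat submanifolds in Euclidean balls}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A closed flat manifold of dimension $m$ has no isometric immersion into a Euclidean space of dimension less than $2m$. The Clifford torus, the product of $m$ equal circles, lies in the unit ball of $\R^{2m}$ and has maximal normal curvature $\sqrt m$. Gromov asked whether this value can be lowered, and pointed out that, even for isometric immersions of flat tori, a bound independent of $m$ had not been excluded. In this paper we settle the problem for isometric immersions of flat manifolds. We show that a complete flat $m$-manifold isometrically immersed in the unit ball of $\R^N$ has normal curvature at least $(3m-N)/\sqrt m$. For $N=2m$ this is $\sqrt m$, and among closed manifolds only the coverings of the Clifford torus attain it. The least curvature remains of order $\sqrt m$ for $2m\le N\le(3-\varepsilon)m$. The proof rests on an extension of Cartan's theorem on exteriorly orthogonal quadratic forms to codimensions less than $2m$.
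\end{abstract}

\section{Introduction}

Given an immersion $f:M\to\R^N$ of an $m$-dimensional manifold, its \emph{normal curvature} $\kappa(f)$ is the supremum of the curvatures of the geodesics of $M$, viewed as curves in $\R^N$. It measures how soon the parallels of $f$ become singular: the map $(q,\nu)\mapsto f(q)+r\nu$, defined on the unit normal bundle, is an immersion for $0<r<1/\kappa(f)$, and $1/\kappa(f)$ is the largest number with this property. If the image of $f$ is confined to the unit ball, then the topology and the metric of $M$ impose lower bounds on $\kappa(f)$.

Such bounds were studied systematically by Gromov \cite{Gromov1,Gromov2}. For $N$ large compared with $m$, he found flat $m$-tori in the unit ball with normal curvature $\sqrt{3m/(m+2)}$, and Petrunin \cite{Petrunin} proved that no immersed $m$-torus does better. For more recent results on immersions with small normal curvature see \cite{CL,Yakovlev}, and for a related extremal property of flat tori, concerning the Willmore energy, see \cite{NWX}.

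Much less is known when $N$ is small. By a theorem of Tompkins \cite{Tompkins}, a closed flat $m$-manifold needs $N\ge 2m$. The basic example with $N=2m$ is the Clifford torus, whose normal curvature is $\sqrt m$. In his \emph{Clifford tori extremality problem} (\cite{Gromov1}, \S 5.6) Gromov asks whether this value can be lowered. He adds that, for all that is known, every flat $m$-torus might have an isometric immersion into the unit ball of $\R^{2m}$ with curvature less than $10$. For orbits of commutative groups of rotations the question reduces to a comparison of the $\ell^2$- and $\ell^4$-norms on a linear subspace, as in \cite{Gromov1}. A general flat submanifold, however, has no symmetry, and the lower bounds for it that we know of stay bounded as $m\to\infty$.

In this paper we solve the isometric case of this problem. We prove that
$$
\kappa(f)\ \ge\ \frac{3m-N}{\sqrt m}
$$
for every isometric immersion $f$ of a complete flat $m$-manifold into the unit ball of $\R^N$ (Theorem \ref{bound}). So the Clifford torus is extremal in $\R^{2m}$, and no flat torus of dimension $m\ge100$ has an immersion of the kind just mentioned. We show that the Clifford torus is the only closed extremal, up to coverings (Theorem \ref{rigidity}). The inequality also gives the correct order of growth of the least curvature for $2m\le N\le(3-\varepsilon)m$, and it has an analogue for hyperbolic manifolds (Theorem \ref{hyperbolic}). We do not treat immersions of tori whose induced metric is arbitrary.

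As in \cite{Tompkins}, we examine the second fundamental form at a point farthest from the centre of the ball. For $N=2m$ its structure is given by a theorem of Cartan \cite{Cartan,Moore1}: it is a sum of $m$ squares with orthogonal coefficients. In higher codimension a decomposition into squares need not exist (Remark \ref{counter}). The Gauss equation of flat submanifolds under dimension restrictions weaker than Cartan's has recently been studied by Morvan \cite{Morvan}. Our main tool is the fact that, in codimension $m+k$, Cartan's decomposition survives on a suitable subspace of codimension at most $k$ in the tangent space (Theorem \ref{algebra}). Its proof is set in Moore's theory of flat bilinear forms \cite{Moore2} and uses Hopf's lemma on nonsingular bilinear maps \cite{Hopf}. Two further ideas are adapted from the study of low rank quantum states with positive partial transpose \cite{KCKL,HLVC}. One is to conjugate one factor of a product vector in the kernel, and the other is to use such a vector to split off a part of the form.

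In \S\ref{framework} we fix the notation, recall Cartan's theorem and give two examples. The results are stated in \S\ref{results}. The algebraic theorem is proved in \S\ref{decomposition} and the curvature estimates in \S\ref{farthest}. The case of equality is treated in \S\ref{clifford}.

\

Throughout, manifolds are connected and without boundary, immersions are of class $C^\infty$, and vector spaces are finite dimensional.

\section{Flat submanifolds and flat bilinear forms}
\label{framework}

We write $B^N$ for the closed unit ball of $\R^N$ centred at the origin. Let $f:M\to\R^N$ be an isometric immersion of an $m$-dimensional Riemannian manifold. At a point $q\in M$, its second fundamental form is a symmetric bilinear map $\alpha_q$ from $T_qM\times T_qM$ to the normal space, which has dimension $p=N-m$. For a symmetric bilinear map $\alpha:V\times V\to W$ between Euclidean spaces we put
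$$
\|\alpha\|:=\max_{|v|=1}|\alpha(v,v)|.
$$
Then $\kappa(f)=\sup_{q\in M}\|\alpha_q\|$.

\begin{Def}
{\rm (\cite{Moore2})
Let $L$ and $H$ be real vector spaces and let $W$ be a Euclidean space. A bilinear map $B:L\times H\to W$ is called \emph{flat} if
\begin{equation}
\label{flat}
\ip{B(x,a)}{B(y,b)}=\ip{B(x,b)}{B(y,a)}\qquad(x,y\in L,\ \ a,b\in H).
\end{equation}
The \emph{kernel} of $B$ is the subspace $\{a\in H\mid B(x,a)=0\ \mbox{for all}\ x\in L\}$.
}
\end{Def}

By the Gauss equation, $M$ is flat if and only if $\alpha_q$ is flat for every $q$. The classical result on such forms is the following. We shall recover it as a special case of Theorem \ref{algebra}.

\begin{Th}
\label{cartan}
{\rm (Cartan \cite{Cartan}, see also \cite{Moore1}.)}
Let $\alpha:V\times V\to W$ be a flat symmetric bilinear map with trivial kernel, and let $\dim V=m$. Then $\dim W\ge m$. If $\dim W=m$, then there are linear forms $\theta_1,\dots,\theta_m$ on $V$ and an orthonormal basis $\xi_1,\dots,\xi_m$ of $W$ such that $\alpha(x,y)=\sum_j\theta_j(x)\theta_j(y)\,\xi_j$.
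\end{Th}

\begin{Ex}
\label{clifford-example}
{\rm
The \emph{Clifford torus} is the image of the isometric immersion
$$
c_m:\R^m\to\C^m=\R^{2m},\qquad
c_m(x)=\frac1{\sqrt m}\left(e^{i\sqrt m\,x_1},\dots,e^{i\sqrt m\,x_m}\right).
$$
It lies in the unit sphere, and $|\alpha(v,v)|^2=m\sum_jv_j^4$. Hence $\kappa(c_m)=\sqrt m$.
}
\end{Ex}

\begin{Ex}
\label{subtorus}
{\rm
Let $m\ge2$. The restriction of $c_{m+1}$ to the hyperplane $\sum_jx_j=0$ parametrizes a flat $m$-torus in $B^{2m+2}$. A unit vector $v$ in this hyperplane satisfies $v_j^2\le m/(m+1)$ for each $j$, so that
$$
|\alpha(v,v)|^2=(m+1)\sum_jv_j^4\le m .
$$
Equality would force each $v_j^2$ to be $0$ or $m/(m+1)$, which is impossible since $\sum_jv_j^2=1$. So this torus has normal curvature less than $\sqrt m$.
}
\end{Ex}

\section{Lower bounds for normal curvatures}
\label{results}

Our main estimate is as follows.

\begin{Th}
\label{bound}
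Let $M$ be a complete flat manifold of dimension $m$, and let $f:M\to\R^N$ be an isometric immersion with $f(M)\subset B^N$. Then $N\ge 2m$ and
$$
\kappa(f)\ \ge\ \frac{3m-N}{\sqrt m}\ =\ \sqrt m-\frac{N-2m}{\sqrt m}.
$$
\end{Th}

In the least possible dimension the estimate is sharp, and the closed extremals can be classified.

\begin{Th}
\label{rigidity}
{\rm (Extremality of the Clifford torus among flat submanifolds.)}
Let $M$ be a closed flat manifold of dimension $m$, and let $f:M\to\R^{2m}$ be an isometric immersion with $f(M)\subset B^{2m}$. Then $\kappa(f)\ge\sqrt m$. Equality holds if and only if, up to an orthogonal transformation of $\R^{2m}$, the map $f$ is a Riemannian covering of the Clifford torus.
\end{Th}

Denote by $\kappa(m,N)$ the infimum of $\kappa(f)$ over all isometric immersions of flat $m$-tori into $B^N$. Together with Example \ref{clifford-example} and the earlier results, the two theorems give the following table.
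$$
\begin{array}{|c|c|c|}
\hline
\mbox{dimension}&\kappa(m,N)&\mbox{reference}\\
\hline
N<2m&\mbox{no immersion exists}&\mbox{\cite{Tompkins}}\\
N=2m&\sqrt m&\mbox{Theorem \ref{rigidity}}\\
N=2m+k,\ \ 0<k<m&\mbox{between }(1-k/m)\sqrt m\mbox{ and }\sqrt m&\mbox{Theorem \ref{bound}}\\
N\mbox{ large}&\sqrt{3m/(m+2)}&\mbox{\cite{Gromov1,Petrunin}}\\
\hline
\end{array}
$$
In particular $\kappa(m,N)=(1+o(1))\sqrt m$ if $N=2m+o(m)$ with $N\ge 2m$, and $\varepsilon\sqrt m\le\kappa(m,N)\le\sqrt m$ if $2m\le N\le(3-\varepsilon)m$. A flat $m$-torus of normal curvature at most $C$ in the unit ball needs $N\ge3m-C\sqrt m$. By Example \ref{subtorus}, the Clifford torus is no longer extremal when $N\ge2m+2$ and $m\ge2$.

There is a similar estimate in constant negative curvature.

\begin{Th}
\label{hyperbolic}
Let $M$ be a complete manifold of dimension $m$ and constant sectional curvature $c<0$, and let $f:M\to\R^N$ be an isometric immersion with $f(M)\subset B^N$. Then
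$$
\sqrt{\frac{\kappa(f)^2-c}{1-c}}\ \ge\ \frac{3m-N-1}{\sqrt m}.
$$
\end{Th}

All three theorems are derived from the following extension of Theorem \ref{cartan}.

\begin{Th}
\label{algebra}
Let $\alpha:V\times V\to W$ be a flat symmetric bilinear map with trivial kernel, where $\dim V=m$ and $\dim W=p$. Then there exist a subspace $V_0\subset V$ with $\dim V_0\ge2m-p$, an integer $s\le m$, linear forms $\theta_1,\dots,\theta_s$ on $V_0$, and orthonormal vectors $\xi_1,\dots,\xi_s\in W$ such that
\begin{equation}
\label{squares}
\alpha(x,y)=\sum_{j=1}^s\theta_j(x)\,\theta_j(y)\,\xi_j\qquad(x,y\in V_0).
\end{equation}
In particular $p\ge m$, and $V_0=V$ if $p=m$.
\end{Th}

\begin{Rem}
\label{counter}
{\rm
In general one has to pass to a subspace, even if any number of squares is allowed. Let $\ell$ be a linear functional on the quartic forms in $m$ variables which is nonnegative on squares. Then $(P,Q)\mapsto\ell(PQ)$ is a positive semidefinite product on quadratic forms. Let $W$ be the quotient by its null space. Multiplication of linear forms gives a flat symmetric map into $W$, and a decomposition \eqref{squares} on the whole space would express $\ell$ as a sum of point evaluations. By \cite{Blekherman} there are functionals $\ell$ with $m=4$ and $\dim W=6$ which are not such sums.
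}
\end{Rem}

\section{Decompositions of flat bilinear forms}
\label{decomposition}

We begin with a bound for flat forms without zero divisors. Flatness allows us to use the complex form of Hopf's lemma \cite{Hopf}, which is stronger than the real one.

\begin{Lem}
\label{hopf}
Let $B:L\times H\to W$ be flat, with $L\ne0$ and $H\ne0$. Suppose that $B(x,a)\ne0$ whenever $x\ne0$ and $a\ne0$. Then the values of $B$ span a subspace of dimension at least $\dim L+\dim H-1$.
\end{Lem}

\Proof
Extend $B$ and the inner product complex bilinearly, so that \eqref{flat} continues to hold. Suppose that $B(z,c)=0$, where $z\in L_\C$ and $c\in H_\C$. By \eqref{flat},
$$
|B(z,\bar c)|^2=\ip{B(z,\bar c)}{B(\bar z,c)}=\ip{B(z,c)}{B(\bar z,\bar c)}=0 .
$$
Taking conjugates, we see that $B$ vanishes on the four pairs $(z,c)$, $(z,\bar c)$, $(\bar z,c)$, $(\bar z,\bar c)$. Hence $B(x,a)=0$ whenever $x$ is the real or imaginary part of $z$ and $a$ is the real or imaginary part of $c$. By the hypothesis, $z=0$ or $c=0$.

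Let $d$ be the dimension of the span of the values of $B$. The kernel of the induced linear map $L_\C\otimes H_\C\to W_\C$ has codimension $d$. We have shown that its projectivization does not meet the Segre variety $\mathbf P(L_\C)\times\mathbf P(H_\C)$, which has dimension $\dim L+\dim H-2$. A complex projective variety meets every linear subspace whose codimension does not exceed its dimension. Therefore $d>\dim L+\dim H-2$.
\QED

The next statement is the heart of the paper. It concerns forms which need not be symmetric, because the two arguments play different roles in the induction.

\begin{Prop}
\label{splitting}
Let $B:L\times H\to W$ be flat. Let $p=\dim W$, and let $n$ be the codimension in $H$ of the kernel of $B$. Then there exist a subspace $L_0\subset L$ with
$$
\dim L-\dim L_0\le p-n,
$$
an integer $s\le n$, linear forms $\lambda_1,\dots,\lambda_s$ on $L_0$, and linear maps $\mu_1,\dots,\mu_s:H\to W$ with pairwise orthogonal images, such that
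$$
B(x,a)=\sum_{j=1}^s\lambda_j(x)\,\mu_j(a)\qquad(x\in L_0,\ a\in H).
$$
\end{Prop}

\Proof
We use induction on $n$. If $n=0$, then $B=0$, and we take $L_0=L$ and $s=0$. Let $n>0$. After dividing $H$ by the kernel, we may assume that the kernel is trivial and $\dim H=n$.

Among the linear maps $B(\cdot,a):L\to W$ with $a\ne0$, choose one of least rank, say $B(\cdot,a_0)$, and let $t\ge1$ be its rank. Put
$$
U=\{x\in L\mid B(x,a_0)=0\},\qquad
E=\{a\in H\mid B(x,a)=0\ \mbox{for all}\ x\in U\}.
$$
Then $U$ has codimension $t$ in $L$. Since $a_0\in E$, we have $e:=\dim E\ge1$. Let $W_1$ be the span of $B(L,E)$, let $W_2$ be its orthogonal complement in $W$, and let $\pi_1,\pi_2$ be the corresponding orthogonal projections.

\smallskip
(1) \emph{We have $B(U,H)\subset W_2$.} Indeed, for $u\in U$, $a\in H$, $x\in L$ and $b\in E$, flatness gives
$$
\ip{B(u,a)}{B(x,b)}=\ip{B(u,b)}{B(x,a)}=0 .
$$

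(2) \emph{We have $\dim W_1\ge t+e-1$.} For a nonzero $b\in E$, the map $B(\cdot,b)$ vanishes on $U$. It has rank at least $t$ by the choice of $a_0$, so its kernel is exactly $U$. Thus $B$ induces a flat map $(L/U)\times E\to W_1$ which satisfies the hypothesis of Lemma \ref{hopf}, and the claim follows.

\smallskip
(3) Choose $x_0\in L\setminus U$ and put $L'=U\oplus\R x_0$. This subspace has codimension $t-1$ in $L$. Let $\lambda$ be the linear form on $L'$ which vanishes on $U$ and has $\lambda(x_0)=1$, and put $\mu(a)=\pi_1B(x_0,a)$. By (1),
\begin{equation}
\label{step}
B(x,a)=\lambda(x)\,\mu(a)+B'(x,a)\qquad(x\in L',\ a\in H),
\end{equation}
where $B':L'\times H\to W_2$ is the restriction of $\pi_2B$. The two terms are orthogonal, so that
$$
\ip{B'(x,a)}{B'(y,b)}=\ip{B(x,a)}{B(y,b)}-\lambda(x)\lambda(y)\ip{\mu(a)}{\mu(b)} .
$$
The right-hand side is symmetric in $a$ and $b$. Hence \emph{$B'$ is flat}.

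\smallskip
(4) \emph{The kernel of $B'$ is $E$.} It contains $E$, because $B(L',E)\subset W_1$. Conversely, let $a$ be in the kernel of $B'$. By (1) we have $B(u,a)=B'(u,a)=0$ for all $u\in U$, and so $a\in E$.

\smallskip
By (4), the kernel of $B'$ has codimension $n-e<n$, and the induction hypothesis applies to $B'$. It gives a subspace $L_0\subset L'$ and a decomposition of $B'$ on $L_0\times H$ with at most $n-e$ terms, all taking values in $W_2$. By (2),
$$
\dim L'-\dim L_0\ \le\ \dim W_2-(n-e)\ \le\ p-(t+e-1)-(n-e)\ =\ (p-n)-(t-1).
$$
Adding $\dim L-\dim L'=t-1$, we obtain $\dim L-\dim L_0\le p-n$. Finally, \eqref{step} adds one more term to the decomposition, and this term takes values in $W_1$. The number of terms is then at most $n-e+1\le n$.
\QED

\noindent
{\it Proof of Theorem \ref{algebra}:}
Apply Proposition \ref{splitting} with $L=H=V$ and $n=m$, and put $V_0=L_0$. Then $\dim V_0\ge m-(p-m)=2m-p$. Since $\dim V_0\le m$, it follows that $p\ge m$, and that $V_0=V$ if $p=m$.

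Project the identity $\alpha(x,y)=\alpha(y,x)$ orthogonally onto the image of $\mu_j$. This gives
$$
\lambda_j(x)\,\mu_j(y)=\lambda_j(y)\,\mu_j(x)\qquad(x,y\in V_0).
$$
Discard the indices with $\lambda_j=0$. For each remaining $j$, choose $x_j\in V_0$ with $\lambda_j(x_j)=1$ and put $\eta_j=\mu_j(x_j)$. Then $\mu_j(y)=\lambda_j(y)\eta_j$ for $y\in V_0$, and the vectors $\eta_j$ are pairwise orthogonal. Discard the indices with $\eta_j=0$ as well. We obtain \eqref{squares} with $\theta_j=|\eta_j|^{1/2}\lambda_j$ and $\xi_j=\eta_j/|\eta_j|$.
\QED

\section{Flat submanifolds near their farthest points}
\label{farthest}

Suppose that $V$ is Euclidean. In the decomposition \eqref{squares} we then have
\begin{equation}
\label{theta}
|\theta_j|^2\le\|\alpha\|\qquad(j=1,\dots,s).
\end{equation}
Indeed, $|\theta_j|^2=\theta_j(v)^2=\ip{\alpha(v,v)}{\xi_j}$ for a suitable unit vector $v\in V_0$.

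\begin{Lem}
\label{pointwise}
Let $V$ and $W$ be Euclidean spaces of dimensions $m$ and $p$, and let $\alpha:V\times V\to W$ be flat and symmetric. Suppose that there are $\nu\in W$ and $\delta>0$ such that
$$
\ip{\alpha(v,v)}{\nu}\ge\delta|v|^2\qquad(v\in V).
$$
Then $p\ge m$ and $(2m-p)\,\delta\le\sqrt m\;|\nu|\,\|\alpha\|$.
\end{Lem}

\Proof
The hypothesis implies that $\alpha$ has trivial kernel. So Theorem \ref{algebra} applies, and $p\ge m$. Sum the assumed inequality over an orthonormal basis of $V_0$. By \eqref{squares} and \eqref{theta}, followed by the inequalities of Cauchy--Schwarz and Bessel,
$$
(2m-p)\,\delta\ \le\ \delta\dim V_0\ \le\ \sum_{j=1}^s|\theta_j|^2\ip{\xi_j}{\nu}
\ \le\ \|\alpha\|\sum_{j=1}^s|\ip{\xi_j}{\nu}|\ \le\ \|\alpha\|\sqrt s\,|\nu| .
$$
Since $s\le m$, the lemma follows.
\QED

For an isometric immersion $f:M\to\R^N$ put $h=\frac12|f|^2$, and let $f^\perp$ be the normal component of the position vector. Then
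\begin{equation}
\label{hessian}
\Hess h(v,v)=|v|^2+\ip{\alpha(v,v)}{f^\perp}.
\end{equation}
If $M$ is not compact, $h$ need not attain its supremum. In that case we use the following elementary instance of Omori's maximum principle \cite{Omori}.

\begin{Lem}
\label{omori}
Let $M$ be complete, of constant sectional curvature $c\le0$, and let $f:M\to\R^N$ be an isometric immersion with $f(M)\subset B^N$. For every $\delta<1$ there are a point $q\in M$ and a normal vector $\nu$ at $q$ such that $|\nu|\le1$ and $\ip{\alpha_q(v,v)}{\nu}\ge\delta|v|^2$ for all $v\in T_qM$.
\end{Lem}

\Proof
Passing to the universal covering, we may assume that $M$ is a Euclidean or a hyperbolic space. Let $r$ be the distance from a fixed point. The function $\rho=\sqrt{1+r^2}$ is smooth and proper, and $\Hess\rho(v,v)\le\Lambda|v|^2$ for some constant $\Lambda>0$. Put $\varepsilon=(1-\delta)/\Lambda$. Since $h$ is bounded, $h-\varepsilon\rho$ attains its maximum at some point $q$, and there $\Hess h(v,v)\le(1-\delta)|v|^2$. By \eqref{hessian}, the vector $\nu=-f^\perp(q)$ has the required properties.
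\QED

\noindent
{\it Proof of Theorem \ref{bound}:}
Let $0<\delta<1$, and take $q$ and $\nu$ as in Lemma \ref{omori}. Lemma \ref{pointwise}, applied to $\alpha_q$ with $p=N-m$, gives $N\ge2m$ and $(3m-N)\,\delta\le\sqrt m\,\kappa(f)$. Now let $\delta\to1$.
\QED

\noindent
{\it Proof of Theorem \ref{hyperbolic}:}
Let $0<\delta<1$, and take $q$ and $\nu$ as in Lemma \ref{omori}. Put
$$
\beta(x,y)=\left(\alpha_q(x,y),\ \sqrt{-c}\,\ip xy\right),\qquad\widetilde\nu=\left(\nu,\ \sqrt{-c}\right).
$$
By the Gauss equation, $\beta$ is a flat symmetric map into a Euclidean space of dimension $N-m+1$. Moreover
$$
\|\beta\|^2\le\kappa(f)^2-c,\qquad|\widetilde\nu|^2\le1-c,\qquad
\ip{\beta(v,v)}{\widetilde\nu}\ge(\delta-c)|v|^2 .
$$
Lemma \ref{pointwise} gives $(3m-N-1)(\delta-c)\le\sqrt{m(1-c)(\kappa(f)^2-c)}$. Now let $\delta\to1$.
\QED

\begin{Rem}
{\rm
Completeness is needed only in a weak form. Let $f$ be an isometric immersion of the open Euclidean $m$-ball of radius $R>1$ into $B^N$, and let $R^{-2}<\varepsilon<1$. The function $h-\frac\varepsilon2|x|^2$ is nonnegative at the centre and negative near the boundary, so it has an interior maximum. At that point Lemma \ref{pointwise} applies with $\delta=1-\varepsilon$. Hence $\kappa(f)\ge(1-R^{-2})(3m-N)/\sqrt m$.
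}
\end{Rem}

\section{The Clifford torus and its coverings}
\label{clifford}

We now turn to the case of equality in dimension $N=2m$. Let $\mathcal H$ denote the trace of the second fundamental form.

\begin{Lem}
\label{equality}
Let $M$ be a closed flat $m$-manifold, and let $f:M\to\R^{2m}$ be an isometric immersion with $f(M)\subset B^{2m}$ and $\kappa(f)=\sqrt m$. Then $|f|\equiv1$ and $\mathcal H=-mf$. Moreover, at each point there are an orthonormal tangent basis $e_1,\dots,e_m$ and an orthonormal normal basis $\xi_1,\dots,\xi_m$ such that
\begin{equation}
\label{diagonal}
\alpha(e_i,e_j)=\sqrt m\,\delta_{ij}\,\xi_j .
\end{equation}
\end{Lem}

\Proof
At a point where $\alpha$ has trivial kernel, Theorem \ref{algebra} gives the decomposition \eqref{squares} on the whole tangent space. Thus $\mathcal H=\sum_j|\theta_j|^2\xi_j$, and by \eqref{theta},
\begin{equation}
\label{mean}
|\mathcal H|^2=\sum_{j=1}^s|\theta_j|^4\le s\,\kappa(f)^2\le m^2 .
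\end{equation}

Let $q$ be any maximum point of $h$. Then $f(q)$ is a normal vector, and \eqref{hessian} shows that $\ip{\alpha_q(v,v)}{-f(q)}\ge|v|^2$. Lemma \ref{pointwise} gives $m\le\sqrt m\,|f(q)|\,\kappa(f)$, that is, $|f(q)|=1$. The kernel of $\alpha$ is trivial at $q$, and hence on a neighbourhood of $q$. On this neighbourhood \eqref{hessian} and \eqref{mean} give
$$
\Delta h=m+\ip{\mathcal H}{f}\ge m-|\mathcal H|\ge0 .
$$
By the strong maximum principle, $h$ is constant near $q$. So the set of maximum points of $h$ is open and closed, and $|f|\equiv1$.

Now $f$ is normal everywhere, and $\ip{\alpha(v,v)}{f}=-|v|^2$ by \eqref{hessian}. In particular the kernel of $\alpha$ is trivial everywhere, and $\ip{\mathcal H}{f}=-m$. Together with \eqref{mean} this gives $\mathcal H=-mf$, and equality holds throughout \eqref{mean}. Hence $s=m$, $|\theta_j|^2=\sqrt m$ for all $j$, and $f=-\frac1{\sqrt m}\sum_j\xi_j$. It follows that
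$$
|v|^2=-\ip{\alpha(v,v)}{f}=\frac1{\sqrt m}\sum_{j=1}^m\theta_j(v)^2 .
$$
So the $m$ forms $m^{-1/4}\theta_j$ are an orthonormal coframe, and the dual frame satisfies \eqref{diagonal}.
\QED

\noindent
{\it Proof of Theorem \ref{rigidity}:}
The inequality is the case $N=2m$ of Theorem \ref{bound}, and coverings of the Clifford torus attain it by Example \ref{clifford-example}. Conversely, suppose that $\kappa(f)=\sqrt m$, so that Lemma \ref{equality} applies.

By \eqref{diagonal}, the lines $\R e_j$ are the eigenspaces of the shape operator of a generic normal vector, whose eigenvalues are simple. So the unordered set of these lines is well defined at each point, and locally the $e_j$ and $\xi_j$ can be chosen smoothly. For $i\ne j$, the Codazzi equation $(\nabla_{e_j}\alpha)(e_i,e_i)=(\nabla_{e_i}\alpha)(e_j,e_i)$ reads
$$
\nabla^\perp_{e_j}\xi_i=\ip{\nabla_{e_i}e_i}{e_j}\,(\xi_i-\xi_j).
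$$
Taking the inner product with $\xi_i$, we get $\ip{\nabla_{e_i}e_i}{e_j}=0$. For distinct $i,j,l$, the equation $(\nabla_{e_l}\alpha)(e_i,e_j)=(\nabla_{e_j}\alpha)(e_i,e_l)$ reads
$$
\ip{\nabla_{e_l}e_i}{e_j}\,(\xi_i-\xi_j)=\ip{\nabla_{e_j}e_i}{e_l}\,(\xi_i-\xi_l).
$$
Taking the inner product with $\xi_j$, we get $\ip{\nabla_{e_l}e_i}{e_j}=0$. Thus every $e_i$ is parallel.

Lift $f$ to the universal covering $\R^m$ of $M$. By what we have shown, there are Euclidean coordinates $x_1,\dots,x_m$ on $\R^m$ whose axes have the directions $e_1,\dots,e_m$ at every point. By \eqref{diagonal} we have $\partial_i\partial_jf=0$ for $i\ne j$, and therefore
$$
f(x)=\gamma_1(x_1)+\dots+\gamma_m(x_m)
$$
for some curves $\gamma_j$. The identity $\mathcal H=-mf$ becomes $\sum_j\gamma_j''(x_j)=-mf(x)$. Differentiating it with respect to $x_j$, we obtain $\gamma_j'''=-m\gamma_j'$, so that
$$
\gamma_j'(x_j)=a_j\cos(\sqrt m\,x_j)+b_j\sin(\sqrt m\,x_j),\qquad a_j,b_j\in\R^{2m}.
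$$
Since $\gamma_1'(x_1),\dots,\gamma_m'(x_m)$ are orthonormal for all $x$, the vectors $a_1,b_1,\dots,a_m,b_m$ form an orthonormal basis of $\R^{2m}$. Finally,
$$
f(x)=-\frac1m\sum_{j=1}^m\gamma_j''(x_j)
=\frac1{\sqrt m}\sum_{j=1}^m\left(a_j\sin(\sqrt m\,x_j)-b_j\cos(\sqrt m\,x_j)\right).
$$
This is $c_m$ followed by an orthogonal transformation. So $f$ is a local isometry from the closed manifold $M$ onto a Clifford torus, and hence a Riemannian covering.
\QED

\begin{Rem}
{\rm
Our method gives no information for $N\ge3m$. In codimension $2m-1$ there are already flat forms without zero divisors. An example is the multiplication of polynomials of degree less than $m$ in one variable, with the inner product of $L^2[0,1]$. For such a form the first step in the proof of Proposition \ref{splitting} reduces $L$ to a line. We do not know whether $\kappa(m,Cm)\to\infty$ as $m\to\infty$ for every fixed $C\ge3$, nor whether the Clifford torus is still extremal for $N=2m+1$.
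}
\end{Rem}

\end{document}
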